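\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Tight renaming in $O(\log\log^* n)$ rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tight renaming problem, $n$ processes that communicate in synchronous rounds must choose distinct names from $\{1,\ldots,n\}$. An adversary, who sees each coin toss as soon as it is made, may crash any number of them. The fastest known randomised algorithm takes $O(\log\log n)$ rounds, and it has been open whether this is optimal.

We show that it is not, by giving an algorithm that never errs and with high probability takes $O(\log\log^* n)$ rounds. For any fixed $\varepsilon>0$, a constant number of rounds suffices if at most $n/(\log^* n)^{\varepsilon}$ processes crash. The main tool is a method for carrying out $J$ steps of a monotone balls-and-bins allocation in $O(\log J)$ rounds, although the processes never agree on which balls are present.
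\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in a distributed system is to match $n$ unreliable processes with $n$ resources, such as storage locations, time slots or jobs, so that no resource is taken twice. When the resources are the integers $1,\ldots,n$, this is known as \emph{tight renaming}. Renaming was introduced by Attiya, Bar-Noy, Dolev, Peleg and Reischuk~\cite{abdpr}, and it has become one of the standard problems of fault-tolerant computing.

Without faults, one round is enough: everyone announces an identifier, and takes its rank as a name. However, a process that crashes while sending may be heard by some processes and not by others, and then the ranks are inconsistent. We could first reach consensus on the set of participants, but this is slow. Against an adaptive adversary who may crash a constant fraction of the processes, even randomised consensus needs $\Omega(\sqrt{n/\log n})$ expected rounds~\cite{bb}.

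Renaming can be done much faster than consensus. Chaudhuri, Herlihy and Tuttle~\cite{cht} gave a deterministic algorithm that takes $O(\log n)$ rounds, and they proved this optimal among deterministic algorithms that use identifiers only through comparisons.

\medskip
\noindent\textit{An earlier randomised algorithm.}
Alistarh, Denysyuk, Rodrigues and Shavit~\cite{adrs} treated the problem as one of balanced allocation. In their Balls-into-Leaves algorithm the names are the leaves of a binary tree. Each process is a ball, which repeatedly tries to descend along a random path weighted by the spare capacities of the subtrees. With high probability every ball reaches a leaf of its own in $O(\log\log n)$ rounds. A variant takes $O(\log\log f)$ rounds when $f$ processes crash. They left open whether $\log\log n$ is the true order of the randomised complexity, and as far as we know their bound has not been improved. We answer this question here.

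\subsection{Our model}\label{sec:model}

There are $n\ge2$ processes. Each knows $n$ and its own identifier. The identifiers are distinct elements of a totally ordered set, which may be arbitrarily large. All processes start together and proceed in rounds. In a round, each process may toss private coins, then sends a message to all processes including itself, and finally updates its state using the messages received. The complexity measure is the number of rounds, and the model does not restrict the length of messages.

In each round an adversary inspects the whole history, including the coin tosses of that round, and selects a set of processes to \emph{crash}. The message of a crashing process reaches a set of recipients chosen by the adversary, and that process does nothing further. All other messages are delivered. There is no limit on the number of crashes. A process is \emph{live} until it crashes, and it \emph{survives} a round if it is live at the end of that round.

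A \emph{tight renaming algorithm} must meet two requirements in every execution.
\begin{itemize}
\item Each process that never crashes eventually \emph{decides} on a name in $\{1,\ldots,n\}$ and halts.
\item No two processes decide on the same name, even if one of them later crashes.
\end{itemize}
Thus the coin tosses affect only the \emph{running time} $T$, which is the first round by the end of which every process has decided or crashed.

\subsection{Our results}\label{sec:results}

Logarithms are to base $2$, and $\log^* n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$. Implicit constants do not depend on the adversary or on the identifiers.

\begin{theorem}\label{thm:main}
There is a tight renaming algorithm such that, for all sufficiently large $n$ and every adversary,
\[
T=O(\log\log^* n)
\]
with probability at least $1-\exp(-n^{1/5})$. Also $T=O(\log n)$ in every execution, and so $\mathbb{E}T=O(\log\log^* n)$.
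\end{theorem}

The same algorithm is faster when there are fewer crashes, and it need not be told how many there will be.

\begin{theorem}\label{thm:early}
Consider the algorithm of Theorem~\ref{thm:main}. Let $f$ be the number of processes that crash during the execution, or let $f=1$ if none does. For all sufficiently large $n$ and every adversary, with probability at least $1-\exp(-n^{1/5})$,
\[
T=O\biggl(1+\frac{\log\log^* n}{\log(2n/f)}\biggr).
\]
\end{theorem}

In particular, for fixed $\varepsilon>0$ the running time is constant, and hence of optimal order, whenever $f\le n/(\log^* n)^{\varepsilon}$.

In the \emph{adaptive} version of the problem, the number $k$ of participating processes is unknown to them, and the names must still lie in $\{1,\ldots,k\}$.

\begin{theorem}\label{thm:adaptive}
There is an algorithm for adaptive tight renaming such that, with $k$ participants and for every adversary, $\mathbb{E}T=O(\log\log^* k)$, and $T=O(\log k)$ in every execution.
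\end{theorem}

Our algorithms use identifiers only through comparisons. Their messages have polynomial size, whereas those of~\cite{adrs} are short. We do not prove a matching lower bound for Theorem~\ref{thm:main}; see Section~\ref{sec:conc}.

We build on two known techniques. The first is approximate agreement~\cite{dlpsw,fekete}, which Okun~\cite{okun} applied to renaming in order to reconcile ranks. Alistarh, Attiya, Guerraoui and Travers~\cite{aagt} developed this approach into a deterministic algorithm taking $O(\log f)$ rounds, and a constant number when $f=O(\sqrt n)$. We use approximate agreement to attach a grade of confidence to the presence of each process. The fact that the number of usable grades can grow exponentially with the number of rounds has also been exploited for Byzantine agreement~\cite{fll}.

The second technique is to let the unplaced balls try a rapidly growing number of bins. When there are bins to spare, this places all the balls in $O(\log^* n)$ steps; see Matias and Vishkin~\cite{mv} and Lenzen and Wattenhofer~\cite{lw}. Our analysis of this allocation is a layered induction in the manner of~\cite{abku,lm}.

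The new ingredient is Lemma~\ref{lem:key}, which shows that each step of such an allocation need cost only one grade, instead of one round. The same lemma also provides the spare bins.

\subsection{Some notation}\label{sec:notation}

We write $[n]$ for $\{1,\ldots,n\}$, and $\Bin(s,p)$ for a binomial random variable with parameters $s$ and $p$. We identify each process with its identifier. Pairs $(j,x)$, where $j$ is a positive integer and $x$ is a process, are ordered lexicographically. Let
\[
t_1=16 \qquad\text{and}\qquad t_{j+1}=2^{t_j}\quad\text{for } j\ge1 ,
\]
and note that $\log^* t_j=j+2$ and $\sum_j 1/t_j<1/15$.

In our algorithms a process acquires a name some time before it decides, and it never changes that name. A process with a name is a \emph{holder}, and a process without one is a \emph{contender}. Initially all processes are contenders.

\subsection{Overview of the proofs}\label{sec:overview}

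Section~\ref{sec:prelim} contains the inequalities that we need, a lemma on averaging, and a monotonicity property of first-fit allocation.

In Section~\ref{sec:phase} we describe a \emph{phase}, from which the algorithms are built. Each contender announces a random list of names. If all processes received the same lists, then each could compute the first-fit allocation for itself. Since they do not, they use a few rounds of averaging to obtain nearly equal weights in $[0,1]$ for each list. To find out whether it is placed within $j$ steps, a process simulates the allocation on the lists to which it gives weight at least $1/(j+1)$. The threshold falls as $j$ grows, so this simulation includes every list that could have driven a rival as far as step $j$. Thus there are no collisions while the gap between consecutive thresholds is at least the error in the weights. Also, by monotonicity, no process needs more steps than it would if all the lists were present. That last allocation is fixed as soon as the lists are drawn, so the adversary cannot influence it.

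In Section~\ref{sec:proof12} we prove Theorems~\ref{thm:main} and~\ref{thm:early}, using two kinds of phase. Suppose that a fraction $\sigma$ of the processes have crashed by the end of a phase of the first kind. A constant number of averaging rounds makes the error in the weights a high power of $\sigma$, and it follows that at most $\sigma^4n/256$ contenders remain. Meanwhile the crashes have left $\sigma n$ names spare. With this much room, an allocation with at most $\log^* n$ steps places everyone, and a phase of the second kind carries it out in $O(\log\log^* n)$ rounds.

Theorem~\ref{thm:adaptive} is proved in Section~\ref{sec:proof3}, and Section~\ref{sec:conc} discusses what remains open.

\section{Preliminary results}\label{sec:prelim}

\subsection{Inequalities}

Let $Y$ be a binomial random variable with mean $\mu$. We use the standard Chernoff bounds
\begin{equation}\label{eq:upper}
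\pr(Y\ge b)\le (e\mu/b)^b\qquad\text{for } b>\mu
\end{equation}
and
\begin{equation}\label{eq:lower}
\pr\bigl(Y\le(1-\delta)\mu\bigr)\le e^{-\delta^2\mu/2}\qquad\text{for } 0\le\delta\le1 ;
\end{equation}
see, for example,~\cite{mcd}. The following comparison is a special case of Lemma~2.3 of~\cite{lmu}; see also Lemma~2.2 of~\cite{lm}.

\begin{lemma}\label{lem:bin}
Let $(\mathcal F_i)_{i\ge0}$ be a filtration, let $Y_i$ be an $\mathcal F_i$-measurable indicator for each $i\ge1$, and let $E_i\in\mathcal F_i$ for each $i\ge0$. Fix a positive integer $s$, a real $b>0$ and $p\in[0,1]$. Put $Y=Y_1+\cdots+Y_s$ and $E=E_0\cap\cdots\cap E_{s-1}$.
\begin{itemize}
\item[(a)] If $\pr(Y_i=1\mid\mathcal F_{i-1})\le p$ on $E_{i-1}$ for each $i$, then
$\pr(\{Y\ge b\}\cap E)\le\pr(\Bin(s,p)\ge b)$.
\item[(b)] If $\pr(Y_i=1\mid\mathcal F_{i-1})\ge p$ on $E_{i-1}$ for each $i$, then
$\pr(\{Y< b\}\cap E)\le\pr(\Bin(s,p)< b)$.
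\end{itemize}
\end{lemma}

\subsection{Averaging}

Suppose that each live process has a real number, which it sends to all processes. In a \emph{mean round}, each survivor replaces its number by the mean of those it receives. In a \emph{midpoint round}, it takes the average of the largest and the smallest that it receives. In both cases the new numbers lie in the interval spanned by the old ones. The \emph{spread} at a given time is the largest difference between the numbers of two live processes.

Both rules are familiar in approximate agreement (see~\cite{cfn,dlpsw,fekete}), and we include the short proof of the bounds that we need.

\begin{lemma}\label{lem:average}
A midpoint round multiplies the spread by at most $1/2$. A mean round multiplies it by at most $f/n$, provided that at most $f$ of the $n$ processes have crashed by the end of that round.
\end{lemma}

\begin{proof}
Let the old numbers span the interval $[a,b]$, and suppose that $s\ge1$ processes survive the round. Each survivor receives the numbers of all the survivors.

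For a midpoint round, let $c$ be the old number of some survivor. For every survivor, the smallest number received lies in $[a,c]$ and the largest lies in $[c,b]$. Hence all the new numbers lie in $[(a+c)/2,(c+b)/2]$.

For a mean round, each new number is a convex combination of old numbers, in which every survivor has coefficient at least $1/n$. Thus any two of these combinations share coefficients of total weight at least $s/n$. They therefore differ by at most $(1-s/n)(b-a)\le (f/n)(b-a)$.
\end{proof}

\subsection{First-fit allocation}

Let $K$ be a finite set of processes. Suppose that each $x\in K$ has a \emph{list}, by which we mean a finite sequence $B(x,1),B(x,2),\ldots$ of finite sets of names, called \emph{batches}. For $S\subseteq K$ we define a sequential procedure $\FF(S)$, which depends only on the members of $S$ and their lists.

At the start all names are unmarked and all members of $S$ are unplaced. We go through the pairs $(j,x)$ in increasing order, and call those with first coordinate $j$ \emph{step $j$}. If $x$ is an unplaced member of $S$ and has a $j$th batch, then at the pair $(j,x)$ it \emph{uses} this batch as follows. If $B(x,j)$ contains an unmarked name, then $x$ is \emph{placed} on the least such name. Then, in either case, all the names in $B(x,j)$ are marked. Nothing happens at the other pairs.

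\begin{lemma}\label{lem:mono}
Let $x\in S\subseteq S'\subseteq K$. If $x$ is unplaced after step $j$ of $\FF(S)$, then it is unplaced after step $j$ of $\FF(S')$. Every batch used in $\FF(S)$ is also used in $\FF(S')$.
\end{lemma}

\begin{proof}
Run the two procedures side by side. We show by induction over the pairs that each name marked in $\FF(S)$ is marked in $\FF(S')$, and that each member of $S$ unplaced in $\FF(S)$ is unplaced in $\FF(S')$. Both conclusions follow from this.

Consider a pair $(i,y)$. If $B(y,i)$ is used in $\FF(S)$, then by induction it is used in $\FF(S')$, and its names become marked in both. If moreover $y$ stays unplaced in $\FF(S)$, then these names were all marked already in $\FF(S)$, and so in $\FF(S')$; thus $y$ stays unplaced there too. If $B(y,i)$ is used only in $\FF(S')$, then $y$ is not an unplaced member of $S$ in $\FF(S)$, and again both properties are preserved.
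\end{proof}

\section{Phases and collisions}\label{sec:phase}

Our algorithms consist of a sequence of phases, together with the following rule for deciding.

\medskip
\noindent\textit{Decision rule.} Every live process that has not halted sends a message in every round. The message gives the name of the sender if it is a holder, and otherwise says that it is a contender. A process that hears only from holders in some round decides on its own name and halts.

\medskip
A \emph{phase} has a positive integer parameter $R$ and lasts for $2R+3$ rounds.

\begin{enumerate}
\item \textit{Roll-call round.} Each contender $p$ forms the set $F_p$ of names in $[n]$ that it did not receive in this round.

\item \textit{List round.} Each contender $p$ draws a random list, with batches contained in $F_p$, and sends it to all. (The distribution of the list will be specified later.) Each process $p$, whether holder or contender, then sets $w_p(x)=1$ if it received a list from $x$, and $w_p(x)=0$ otherwise.

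\item \textit{Averaging rounds.} All processes perform $R$ mean rounds and then $R$ midpoint rounds on the weights $w_p(x)$, simultaneously for all $x$. In each of these rounds, $p$ sends its nonzero weights together with the corresponding identifiers and lists. A weight omitted from a received message is read as $0$. Thus $p$ knows the list of $x$ whenever $w_p(x)>0$.

\item \textit{Claim round.} Using its final weights, each contender $p$ forms the increasing sequence of sets
\[
S_p(j)=\{x : w_p(x)\ge 1/j\},\qquad j=1,2,\ldots.
\]
It looks for the least $j$, at most the length of its list, such that
\begin{equation}\label{eq:rule}
p\text{ is placed within the first } j\text{ steps of }\FF\bigl(S_p(j+1)\bigr).
\end{equation}
If there is such a $j$, then $p$ \emph{claims} the name on which it is placed in that procedure, and it sends this claim with the label $(j,p)$. It acquires the name unless it receives a claim for the same name with a smaller label.
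\end{enumerate}

First we check that no name is ever decided on twice, whatever the lists and weights may be. Let $\tau$ be the first round at the end of which there is no live contender.

\begin{lemma}\label{lem:safe}
No process decides before the end of round $\tau$, and $T\le\tau+1$. No two processes decide on the same name.
\end{lemma}

\begin{proof}
A process that decides at the end of a round has heard from every survivor of that round. Hence at the time of the first decision all live processes are holders, and so this time is not before the end of round $\tau$. In round $\tau+1$ only holders send messages, and so $T\le\tau+1$.

Next we show that, up to the end of round $\tau$, the live holders have distinct names. Suppose that $p$ acquires the name $a$ at the end of a phase, and let $q$ be another process that survives this phase. If $q$ was a holder when the phase began, then $p$ received its name in the roll-call, and this name differs from $a$ since $a\in F_p$. If $q$ claims $a$ in this phase, then $p$ and $q$ receive each other's claims. The label of $p$ must be the smaller, and so $q$ does not acquire $a$.

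Finally, each process that decides is a live holder at the end of round $\tau$, and it decides on the name that it holds then.
\end{proof}

It remains to bound $\tau$. Since nobody halts before the end of round $\tau$, we may ignore the decision rule from now on.

Consider a phase. Let $f_0$ and $f_1$ be the total numbers of processes that have crashed by its start and by its end, respectively. Let $K$ be the set of contenders that survive its roll-call. The members of $K$, the $f_0$ crashed processes and the holders that are live at the start of the phase form three disjoint sets. Hence
\begin{equation}\label{eq:free}
|F_x|\ge |K|+f_0\qquad\text{for each }x\in K.
\end{equation}
We regard every member of $K$ as drawing a list, even if it crashes before anyone receives it. Note that $f_0$, $K$ and the sets $F_x$ are determined before the lists are drawn.

The next lemma reduces the analysis of a phase to that of $\FF(K)$. It holds for all choices of the lists and all patterns of crashes.

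\begin{lemma}\label{lem:key}
Let $J$ be a positive integer such that
\begin{equation}\label{eq:precision}
J(J+1)\biggl(\frac{f_1}{2n}\biggr)^{R}\le1 .
\end{equation}
If $p\in K$ is placed within the first $J$ steps of $\FF(K)$, and $p$ survives the phase, then $p$ acquires a name.
\end{lemma}

\begin{proof}
Let $Q$ be the set of members of $K$ that survive the averaging rounds. Then $p\in Q$, and every claim is made by a member of $Q$. The list of each $q\in Q$ reached every survivor of the list round, so all the weights for $q$ start at $1$ and remain there. Thus
\[
q\in S_q(1)\subseteq S_q(2)\subseteq\cdots\subseteq K .
\]
By Lemma~\ref{lem:average}, the final weights satisfy $|w_p(x)-w_q(x)|\le(f_1/2n)^R$ for all $x$. Since $1/j-1/(j+1)=1/(j(j+1))$, it follows from~\eqref{eq:precision} that
\begin{equation}\label{eq:nested}
S_q(j)\subseteq S_p(j+1)\qquad\text{for all }q\in Q\text{ and }1\le j\le J .
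\end{equation}

Suppose that $p$ is placed at step $h\le J$ of $\FF(K)$. By Lemma~\ref{lem:mono}, it is placed within the first $h$ steps of $\FF(S_p(h+1))$. Hence $p$ claims some name $a$, with a label $(j,p)$ where $j\le h\le J$. This means that $p$ is placed on $a$ in $\FF(S_p(j+1))$, at step $j$ or earlier.

In fact this happens exactly at step $j$. For if $j\ge2$, then by the minimality of $j$ the process $p$ is unplaced after step $j-1$ of $\FF(S_p(j))$. By Lemma~\ref{lem:mono}, it is then also unplaced after step $j-1$ of $\FF(S_p(j+1))$. Therefore
\begin{equation}\label{eq:unmarked}
a\text{ is unmarked when }\FF\bigl(S_p(j+1)\bigr)\text{ reaches the pair }(j,p).
\end{equation}

Now suppose that some $q\in Q$ claims $a$ with a label $(i,q)<(j,p)$. The argument just given shows that $q$ is placed on $a$ at step $i$ of $\FF(S_q(i+1))$, so $a\in B(q,i)$. Further, $q$ uses the batch $B(q,i)$ in $\FF(S_q(i))$. When $i=1$ this holds because $q\in S_q(1)$, and when $i\ge2$ it holds by the minimality of $i$ in~\eqref{eq:rule}. But $i\le j\le J$, and so~\eqref{eq:nested} gives
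\[
S_q(i)\subseteq S_q(j)\subseteq S_p(j+1).
\]
By Lemma~\ref{lem:mono}, the batch $B(q,i)$ is used in $\FF(S_p(j+1))$. Since $(i,q)<(j,p)$, this contradicts~\eqref{eq:unmarked}. Thus there is no claim for $a$ with a smaller label, and $p$ acquires $a$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:early}}\label{sec:proof12}

Let $\ell=\max\{16,\lceil n^{1/4}\rceil\}$, and let $H$ be the least $j$ such that $t_j\ge\ell$. Put $\ell_j=\min\{t_j,\ell\}$ for $1\le j\le H$. Then $H\le\log^* n$ and $\ell_H=\ell$, and also
\begin{equation}\label{eq:sizes}
16=\ell_1\le\cdots\le\ell_H,\qquad \ell_{j+1}\le2^{\ell_j}\ \text{ for } j<H,\qquad \sum_{j=1}^H\frac1{\ell_j}\le\frac14 .
\end{equation}
We use two kinds of phase, which differ only in how the lists are drawn.
\begin{itemize}
\item In a \emph{narrow} phase, the list of $p$ is a uniformly random ordering of $F_p$, with each name forming a batch by itself.
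\item In a \emph{wide} phase, the list of $p$ consists of $H$ independent batches. The $j$th batch is the set of names obtained in $\ell_j$ independent uniform draws from $F_p$.
\end{itemize}
The algorithm runs through \emph{epochs} $i=0,1,2,\ldots$, subject to the decision rule. Epoch $i$ is a narrow phase followed by a wide phase, both with parameter $R_i=40\cdot2^i$. It lasts for $4R_i+6\le5R_i$ rounds, and so it ends by round $10R_i$.

In the next two subsections we consider a single phase, and all probabilities are conditional on the history up to the end of its roll-call.

\subsection{Narrow phases: Making room}

For $u\in[n]$, let $s(u)=\lceil 4n^2/u^2\rceil$. Call a narrow phase \emph{bad} if, for some $u\in[n]$, at least $u$ processes are unplaced after step $s(u)$ of $\FF(K)$.

\begin{lemma}\label{lem:narrow}
In a narrow phase, $\FF(K)$ always places every member of $K$ within $n$ steps. The probability that the phase is bad is at most $ne^{-n}$.
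\end{lemma}

\begin{proof}
Since the batches are singletons, the number of marked names always equals the number of placed processes. Thus at most $|K|-1$ names are marked while $x$ is unplaced. By~\eqref{eq:free}, the list of $x$ has at least $|K|$ distinct names. Hence $x$ is placed within $|K|\le n$ steps.

Now fix $u$, and reveal the batches one at a time as they are used. Suppose that $x$ is about to use a batch, and that at least $u$ processes are unplaced. The next name is uniform on the members of $F_x$ that $x$ has not yet tried, and all those that it has tried are marked. So the conditional probability that $x$ is now placed is at least
\[
1-\frac{|K|-u}{|F_x|}\ \ge\ \frac{u}{|K|}\ \ge\ \frac un .
\]
If at least $u$ processes are unplaced after step $s(u)$, then at least $u\,s(u)$ batches have been used under these conditions, and fewer than $n$ of them have placed a process. By Lemma~\ref{lem:bin}(b), the probability of this is at most
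\[
\pr\bigl(\Bin(u\,s(u),u/n)<n\bigr).
\]
The mean here is at least $4n$, so~\eqref{eq:lower} with $\delta=3/4$ bounds the probability by $e^{-9n/8}\le e^{-n}$. Now sum over $u$.
\end{proof}

The definition of a bad phase involves all values of $u$ at once. We may therefore choose $u$ according to the number of crashes, even though the adversary fixes that number after seeing the lists.

\begin{lemma}\label{lem:room}
Suppose that a narrow phase with $R\ge40$ is not bad, and that there are $g\ge1$ live contenders at its end. Then $g\le f_1/256$ and $f_1\ge n^{3/4}$.
\end{lemma}

\begin{proof}
If $f_1=0$, then~\eqref{eq:precision} holds with $J=n$, and Lemmas~\ref{lem:key} and~\ref{lem:narrow} give $g=0$. Thus $\sigma=f_1/n$ lies in $(0,1]$. Let $u=\lceil\sigma^4n/256\rceil$, which is in $[n]$, and let $J=s(u)$. Then
\[
J\le\frac{5n^2}{u^2}\le5\cdot2^{16}\sigma^{-8}\le2^{19}\sigma^{-8},
\]
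and so
\[
J(J+1)(\sigma/2)^R\le2^{39}\sigma^{-16}(\sigma/2)^{40}\le1 .
\]
By Lemma~\ref{lem:key}, each of the $g$ contenders is unplaced after step $J$ of $\FF(K)$. Since the phase is not bad,
\[
1\le g\le u-1<\frac{\sigma^4n}{256}=\frac{f_1^4}{256\,n^3}\le\frac{f_1}{256}.
\]
Both conclusions follow.
\end{proof}

\subsection{Wide phases: Placing the remaining processes}

Call a wide phase \emph{roomy} if $|K|\le f_0/256$ and $f_0\ge n^{3/4}$. Whether it is roomy is determined before its lists are drawn. Call it \emph{bad} if it is roomy and yet some member of $K$ is unplaced after step $H$ of $\FF(K)$.

\begin{lemma}\label{lem:wide}
The probability that a wide phase is bad is at most $2n\exp(-n^{1/4})$.
\end{lemma}

\begin{proof}
We may assume that the phase is roomy. Let $U_j$ be the number of unplaced processes at the start of step $j$ of $\FF(K)$. For $1\le j\le H$, let $a_j=f_0/\ell_j^2$, and let $A_j$ be the event that $U_i\le a_i$ for all $i\le j$. Then $A_1$ holds, since $U_1=|K|$.

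Again we reveal the batches as they are used. Condition on an outcome of the first $j-1$ steps for which $A_j$ holds. By~\eqref{eq:sizes}, throughout step $j$ the number of marked names is at most
\[
\sum_{i\le j}a_i\ell_i=f_0\sum_{i\le j}\frac1{\ell_i}\le\frac{f_0}4 .
\]
By~\eqref{eq:free}, each set $F_x$ has at least $f_0$ elements. Hence each batch used in step $j$ fails to place its process with conditional probability at most $4^{-\ell_j}$. By Lemma~\ref{lem:bin}(a), $U_{j+1}$ is stochastically at most $\Bin(U_j,4^{-\ell_j})$.

Suppose first that $j<H$. The mean of this binomial variable is at most
\begin{equation}\label{eq:mean}
a_j4^{-\ell_j}\le\frac{a_j}{\ell_{j+1}^2}=\frac{a_{j+1}}{\ell_j^2}\le\frac{a_{j+1}}{256}.
\end{equation}
Since $H\ge2$, we have $\ell=\lceil n^{1/4}\rceil\le2n^{1/4}$, and so $a_{j+1}\ge f_0/\ell^2\ge n^{1/4}/4$. Thus~\eqref{eq:upper} gives
\[
\pr\bigl(A_j\cap\overline{A_{j+1}}\bigr)\le(e/256)^{a_{j+1}}\le e^{-4a_{j+1}}\le\exp(-n^{1/4}).
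\]
For the last step, we have
\[
\pr\bigl(A_H\cap\{U_{H+1}\ge1\}\bigr)\le n4^{-\ell}\le n\exp(-n^{1/4}).
\]
Adding these bounds proves the lemma, since $H\le n$.
\end{proof}

\subsection{Completing the proofs}

Let $i^*$ be the least $i\ge0$ such that $2^{R_i}\ge n(n+1)$. In the narrow phase of epoch $i^*$, condition~\eqref{eq:precision} holds with $J=n$, however many processes crash. By Lemmas~\ref{lem:key} and~\ref{lem:narrow}, there is no live contender at the end of this phase. Lemma~\ref{lem:safe} now shows that we have a tight renaming algorithm, and that always
\[
T\le10R_{i^*}+1=O(\log n).
\]

Let $G$ be the event that no phase in epochs $0,\ldots,i^*$ is bad. Since $i^*=O(\log\log n)$, Lemmas~\ref{lem:narrow} and~\ref{lem:wide} give
\[
\pr(\overline G)\le(i^*+1)\bigl(ne^{-n}+2n\exp(-n^{1/4})\bigr)\le\exp(-n^{1/5})
\]
for sufficiently large $n$.

Consider any execution in which $G$ holds, and let $f$ be as in Theorem~\ref{thm:early}. Let $i\ge0$ be least such that
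\begin{equation}\label{eq:choice}
H(H+1)\biggl(\frac f{2n}\biggr)^{R_i}\le1 .
\end{equation}
Then $i\le i^*$, since $H\le n$ and $f\le n$. We claim that there is no live contender at the end of epoch $i$.

Suppose that $p$ is such a contender. Then $p$ was also a live contender at the end of the narrow phase of epoch $i$, so Lemma~\ref{lem:room} applies to that phase. The value of $f_1$ for the narrow phase is the value of $f_0$ for the wide phase that follows it, and hence the wide phase is roomy. As it is not bad, $p$ is placed within $H$ steps of its allocation $\FF(K)$. By~\eqref{eq:choice} and Lemma~\ref{lem:key}, $p$ acquires a name in this phase. This contradiction proves the claim.

By the minimality of $i$,
\[
R_i\le\max\biggl\{40,\ \frac{2\log(H(H+1))}{\log(2n/f)}\biggr\}.
\]
Since $H\le\log^* n$, on the event $G$ we have
\[
T\le10R_i+1=O\biggl(1+\frac{\log\log^* n}{\log(2n/f)}\biggr).
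\]
This proves Theorem~\ref{thm:early}. As $\log(2n/f)\ge1$, it also gives the high-probability bound in Theorem~\ref{thm:main}. Finally, $\overline G$ contributes $O(\exp(-n^{1/5})\log n)=o(1)$ to $\mathbb ET$. \qed

\section{Proof of Theorem~\ref{thm:adaptive}}\label{sec:proof3}

We make three changes to the algorithm.
\begin{itemize}
\item There is a preliminary round, in which each process $p$ records the number $n_p$ of processes that it hears from.
\item In each roll-call, $p$ takes $F_p$ to be the set of names in $[n_p]$ that it did not receive.
\item In a wide phase, $p$ has a $j$th batch for each $j$ such that $t_j\le n_p$, and this batch is formed from $t_j$ independent uniform draws from $F_p$.
\end{itemize}
The schedule of epochs did not depend on the number of processes, and it is unchanged.

Condition on the preliminary round, and let $n$ now denote the number of processes that survive it. We may assume that $n\ge1$. For each survivor $p$ we have $n\le n_p\le k$, so all names lie in $[k]$. We regard the rest of the execution as one with $n$ processes, and count only the later crashes in $f_0$ and $f_1$.

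Inequality~\eqref{eq:free} still holds, because $n_p\ge n$. The proofs of Lemmas~\ref{lem:safe}, \ref{lem:key}, \ref{lem:narrow} and~\ref{lem:room} used no upper bound on $|F_p|$, so these lemmas remain valid. In particular, the algorithm is correct, and no live contender remains after a narrow phase with $2^R\ge n(n+1)$. Thus always $T=O(\log k)$. If $n\le256$, then the first phase suffices, so let us assume that $n>256$.

We need a substitute for Lemma~\ref{lem:wide}. Consider a wide phase with $1\le|K|\le f_0/256$. Put $a_j=f_0/t_j^2$, and let $h$ be the largest $j$ such that $a_j\ge1$. Then $t_h\le\sqrt{f_0}\le n$. Hence $h\le\log^* n$, and every member of $K$ has at least $h$ batches. Define $U_j$ and $A_j$ for $j\le h+1$ as in the proof of Lemma~\ref{lem:wide}. The argument leading to~\eqref{eq:mean}, with $t_j$ in place of $\ell_j$, shows that for $j\le h$ the conditional mean of $U_{j+1}$ on $A_j$ is at most $a_{j+1}/t_j^2$. By Markov's inequality,
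\[
\pr\bigl(\overline{A_{h+1}}\bigr)\le\sum_{j\ge1}t_j^{-2}<\frac18 .
\]
On $A_{h+1}$ we have $U_{h+1}\le a_{h+1}<1$, and so $\FF(K)$ places everyone within $\log^* n$ steps.

Now let $J=\log^* n$, and let $i_0\ge0$ be least such that $2^{R_{i_0}}\ge J(J+1)$. Consider an epoch $i\ge i_0$, and condition on all that precedes it. Its narrow phase is bad with probability at most $ne^{-n}<1/8$. If that phase is not bad, then by Lemma~\ref{lem:room} the wide phase has $|K|\le f_0/256$. In that case, by the last paragraph and Lemma~\ref{lem:key}, the wide phase leaves a live contender with probability less than $1/8$.

Thus each epoch $i\ge i_0$ leaves a live contender with conditional probability at most $1/4$. It follows that
\[
\mathbb ET\le2+\sum_{r\ge0}10R_{i_0+r}\,4^{-r}=2+20R_{i_0}=O(\log\log^* k).
\]
This bound holds for every outcome of the preliminary round, and the theorem follows. \qed

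\section{Concluding remarks}\label{sec:conc}

We have shown that the $O(\log\log n)$ bound of~\cite{adrs} for tight renaming is not optimal. For any number of crashes $O(\log\log^* n)$ rounds suffice, and a constant number suffices for up to $n/(\log^* n)^{\varepsilon}$ crashes. We have made no attempt to optimise the constants.

We do not know whether a constant number of rounds is always enough. The bound in Theorem~\ref{thm:main} combines an allocation with about $\log^* n$ steps and an averaging procedure that gains a constant factor per round. A better bound by our method would require an improvement in one of these. We know of no superconstant lower bound for general randomised algorithms in this model.

Our processes forward one another's lists, so their messages are long. It would be interesting to know how fast tight renaming can be with messages of $O(\log n)$ bits.

Finally, Lemma~\ref{lem:key} places no condition on how the lists are chosen from the sets $F_p$. The method may therefore be useful for other assignment problems with crashes, for example when each process can accept only some of the resources.

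\end{document}
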